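\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of uniqueness in the inverse problem for hyperbolic
equations with time-analytic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Eskin's theorem that a Lorentzian metric and a vector
potential, analytic in time, are determined by the Dirichlet-to-Neumann
operator on a part of the boundary. Exact controllability provides a bounded
operator that carries the waves of one equation to those of the other.
An argument with supports shows that this operator is local, and hence is a
change of variables followed by a gauge transformation.
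\end{abstract}

Keywords: inverse problems, hyperbolic equations, unique continuation.

Mathematics Subject Classification: 35R30, 35L10

\section{Introduction.}

Let $D\subset\R^n$, $n\geq2$, be a smooth bounded connected domain, and let
$M=\R\times\overline D$, $M^\circ=\R\times D$. We write $x=(x_0,x')$ and
$t=x_0$. The equation to be studied is
\begin{equation}\label{eq:L}
Lu=\sum_{k,l=0}^n|g|^{-\frac12}(-i\partial_k-A_k)\,|g|^{\frac12}g^{kl}
(-i\partial_l-A_l)u=0,
\end{equation}
where the metric $g$ and the potential $A=\sum A_kdx_k$ are real and smooth on
$\R^{n+1}$, and $|g|=|\det[g_{kl}]|$. We assume that
\begin{equation}\label{eq:hyp}
g^{00}>0,\qquad [g^{kl}]_{k,l=1}^n\ \mbox{ is negative definite}.
\end{equation}
Thus both $dt$ and $\partial_t$ are time-like.

Let $\Gamma\subset\partial D$ be open and nonempty, and let
$\Sigma=\R\times\Gamma$. For $f\in C_0^\infty(\Sigma)$ let $u_+^f$ solve
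\[
Lu=0\ \mbox{ in } M,\qquad u|_{\partial M}=f,\qquad u=0\ \mbox{ for } t\ll0.
\]
Put $\nabla^A=d-iA$ and $Nu=\nabla^A_\nu u|_\Sigma$, where $\nu$ is the outward
unit normal for $g$. The Dirichlet-to-Neumann (DN) operator is
$\Lambda f=Nu_+^f$.

As in [E3, \S1], the inverse problem is considered under three conditions.

\medskip\noindent\underline{1) Analyticity in time}\medskip

Locally, the coefficients extend to smooth functions that are holomorphic in
$t$. This is used only through the following theorem.

\begin{theorem}[{[T], [RZ], [H2]}]\label{th:ucp}
If a distribution $u$ satisfies $Lu=0$ near $p$ and vanishes on one side of a
time-like hypersurface through $p$, then $u=0$ near $p$.
\end{theorem}

It is usually stated for $u\in H^1$. Remark 7.3 shows that the same Carleman
estimate covers distributions.

\medskip\noindent\underline{2) The Bardos--Lebeau--Rauch (BLR) condition}\medskip

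There is an interval $(t_0,t_1)$ such that each element of
$H_0^1(D)\times L^2(D)$ equals $(u_+^f,\partial_tu_+^f)|_{t=t_1}$ for some
$f\in H_0^1((t_0,t_1)\times\Gamma)$ (cf. [BLR]).

\medskip\noindent\underline{3) The domain of unique continuation}\medskip

Call a relatively closed subset $F$ of an open set a \emph{barrier} if there is
no time-like hypersurface through a point $p\in F$ such that $F$ lies, near $p$,
on one closed side of it. Theorem \ref{th:ucp} says that supports of solutions
are barriers. For open $U\subset\Sigma$, let $\Omega(U)$ consist of the points
of $M^\circ$ that belong to no barrier in $M^\circ$ whose closure misses $U$.
It contains every region that can be swept out from $U$ by time-like
hypersurfaces. If a solution has zero Cauchy data on $U$, its extension by zero
is a solution near $U$. It therefore vanishes near $U$, and near each point of
$\Omega(U)$.

The third condition is that, for some $\delta>0$ and all $s_1<s_2$,
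\begin{equation}\label{eq:dom}
\Omega\big((s_1,s_2)\times\Gamma\big)\supset(s_1+\delta,s_2-\delta)\times D.
\end{equation}

We now take two operators $L_j$, $j=1,2$, with metrics $g_j$ and potentials
$A^{(j)}$, in cylinders $M_j=\R\times\overline D_j$. Let $\Gamma$ be a nonempty
open part of both $\partial D_1$ and $\partial D_2$.

\begin{theorem}[Eskin]\label{th:main}
Let $L_1$ and $L_2$ satisfy \eqref{eq:hyp} and 1), and let $L_1$ satisfy 2) and
3). Suppose that $\Lambda_1f=\Lambda_2f$ on $\Sigma$ for all
$f\in C_0^\infty(\Sigma)$. Then there are a diffeomorphism $\Phi$ of $M_1$ onto
$M_2$ and a function $c\in C^\infty(M_1)$ such that $\Phi=I$ and $c=1$ on
$\overline\Sigma$, and
\begin{equation}\label{eq:equiv}
\Phi^*g_2=g_1,\qquad |c|=1,\qquad \Phi^*A^{(2)}=A^{(1)}-ic^{-1}dc.
\end{equation}
The map $\Phi$ is proper: it takes each slab $\{s_1\leq t\leq s_2\}$ onto the
region between two space-like graphs over $\overline D_2$.
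\end{theorem}

This is Theorem 1.2 of [E3], where $n>1$ is also assumed (see \S6 there). Our
condition 2) is weaker, since one control interval is enough. Condition 3) needs
a comment. In [E3] the region reached by unique continuation is identified with
the domain of dependence, and \eqref{eq:dom} is stated without proof as a
consequence of the BLR condition. So it is not repeated in the theorem, although
the global step relies on such a $\delta$. We keep it explicit for the following
reason. If the coefficients of $L_1$ obey bounds that are uniform in time, then
\eqref{eq:dom} holds automatically (Remark 7.1). Otherwise it does not follow
from 1) and 2), and the theorem is false if it is omitted (Remark 7.2).
Theorem \ref{th:env} gives what remains true without it.

We close with the earlier work and the plan of the paper. Unique continuation
and finite speed of propagation are the basis of the Boundary Control method of
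Belishev [B] and Belishev and Kurylev [BK]; see [KKL]. Eskin developed a variant
of it in [E1], [E2], [E3]. The proof in [E3], the only one that we know, uses
Goursat coordinates, estimates for the Goursat problem, an integral identity on
characteristic surfaces and geometric optics. It then removes the recovered
pieces of the domain one at a time, and finds the new DN operators by Runge
approximation. For results on the metric without analyticity, under other
restrictions, see [ORS] and its references.

We keep two ideas from [E3]: the use of the BLR condition to bound the waves of
$L_2$ by those of $L_1$, and the pair of optical functions issuing from a
time-like surface. Our local step is also close to that of Alexakis,
Feizmohammadi and Oksanen [AFO], who recover a potential for a known metric by
combining exact controllability and unique continuation to focus waves at a
point. Arrival times of light serve as coordinates, and give the conformal
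class, in [KLU]. The identification of points by the values of solutions comes
from the elliptic works [LU], [LLS]. The elliptic preprint [OA] uses a mixed
Green kernel, analogous to our $TE_1$, and a global scheme similar to ours. The
set $\Omega(U)$ is a version of the time-like envelope (cf. [SW]). None of the
results of these papers is used.

In \S2 we construct the transfer operator $T$. In \S3 we introduce two families
of optical functions. In \S4, the main step, we show that $T$ is local and is a
weighted composition with a conformal map. The conformal factor and the gauge
are found in \S5. In \S6 the local maps are seen to fit together, so the domains
and the DN operators never have to be changed. The remarks mentioned above are
in \S7.

\section{The transfer operator}

We use three standard facts. Here $J^\pm$ denote the causal future and past in
$M$, and $J=J^+\cup J^-$.

\smallskip
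(a) (See [H1, \S24.1], [LLT].) For compactly supported $\varphi\in L^2(M)$ and
$f\in H^1(\partial M)$, the problem $Lu=\varphi$, $u|_{\partial M}=f$, $u=0$ for
$\pm t\ll0$, has a unique solution $u=G^\pm\varphi+u_\pm^f$ in
$C(\R;H^1(D))\cap C^1(\R;L^2(D))$, and $Nu\in L^2_{loc}$. The dependence on the
data is continuous, in these spaces and in $C^\infty$. The Cauchy problem with
zero boundary values is well posed in the same way for data in
$H_0^1(D)\times L^2(D)$, and data in $C_0^\infty(D)$ give smooth solutions.

(b) The solution $G^\pm\varphi+u_\pm^f$ is supported in
$J^\pm(\supp\varphi\cup\supp f)$. The causal relation is closed.

(c) (See [DH, \S6.5].) For $x\in M^\circ$ define the distribution
$k_x^\pm(\varphi)=G^\pm(\varphi|_M)(x)$ on $\R^{n+1}$. It is supported in
$J^\mp(x)$, and near $x$ it is singular on the whole light cone that bounds
$J^\mp(x)$. Hence none of $k_x^+$, $k_x^-$, $k_x^+-k_x^-$ vanishes near $x$ on
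one side of a time-like hypersurface through $x$.

\smallskip
Let $\HH$ be the Hilbert space of finite energy solutions of $Lu=0$,
$u|_{\partial M}=0$, normed by the Cauchy data at $t=0$. We call its elements
\emph{waves}. Examples are
\[
E\varphi=G^+\varphi-G^-\varphi,\qquad Bf=u_+^f-u_-^f.
\]
Let $(\ ,\,)$ and $\langle\ ,\,\rangle$ be the $L^2$ products on $M$ and $\Sigma$
defined by $g$. Since $L$ is formally self-adjoint, Green's formula gives, for
$f\in C_0^\infty(\Sigma)$ and $\varphi,\psi\in C_0^\infty(M^\circ)$,
\begin{equation}\label{eq:green}
Nu_-^f=\Lambda^*f,\qquad (Bf,\psi)=-\langle f,NE\psi\rangle,\qquad
(E\varphi,\psi)=-(\varphi,E\psi).
\end{equation}
If $\chi\in C_0^\infty(\R^{n+1})$ and $f=\chi|_{\partial M}$, then by uniqueness
\begin{equation}\label{eq:chi}
G^\pm L\chi=\chi-u_\pm^f,\qquad EL\chi=-Bf.
\end{equation}

Write $\Omega=\Omega(\Sigma)$. The functions $u_\pm^f$ separate its points.

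\begin{lemma}\label{l:sep}
Let $x,y\in\Omega$.

{\rm(i)} There is $f\in C_0^\infty(\Sigma)$ with $Bf(x)\neq0$.

{\rm(ii)} If $\kappa\neq0$ and $u_\pm^f(x)=\kappa u_\pm^f(y)$ for all
$f\in C_0^\infty(\Sigma)$ and both signs, then $x=y$.
\end{lemma}

\noindent{\bf Proof:}
The transpose of $L$ is \eqref{eq:L} with $-A$ in place of $A$, so Theorem
\ref{th:ucp} applies to it. If (i) fails, then by \eqref{eq:chi} the
distribution $k_x^+-k_x^-$ solves the transposed equation near
$M^\circ\cup\Sigma$. It is zero outside $M$. So it vanishes near $x\in\Omega$,
contrary to (c).

In (ii) put $w^\pm=k_x^\pm-\kappa k_y^\pm$. By \eqref{eq:chi},
$w^\pm(L\chi)=\chi(x)-\kappa\chi(y)$ if $\supp\chi\cap\partial M\subset\Sigma$.
Hence $w^\pm=0$ near $\Sigma$, and $w^+=w^-$ near $x$ and $y$. Suppose that
$x\neq y$ and, say, $t(x)\leq t(y)$. Then $y\notin J^-(x)$. Therefore
$w^+=-\kappa k_y^+$ near $y$, and $w^+=w^-=k_x^-$ near $x$. By (c) at these two
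points, and by Theorem \ref{th:ucp} elsewhere, $M^\circ\cap\supp w^+$ is a
barrier. It contains $x$ and its closure misses $\Sigma$, a contradiction.
\qed\medskip

From now on the hypotheses of Theorem \ref{th:main} are in force, except for 3),
which is needed only at the end of \S6. The index $j$ marks the objects that
belong to $L_j$.

\begin{lemma}[{cf. [SY]}]\label{l:bdry}
The metrics $g_1$ and $g_2$ induce the same metric on $\Sigma$.
\end{lemma}

\noindent{\bf Proof:}
Call the induced metrics $h_j$. Near a point of $\Sigma$ take a real function
$\theta$ with $d\theta$ close to $dt$, and let $f=e^{i\lambda\theta}a$, where
$a\in C_0^\infty(\Sigma)$ has small support. Extend $\theta$ to the solution
$\theta_j$ of the eikonal equation whose rays enter $M_j$ as $t$ increases, and
extend $a$ to a solution $a_j$ of the first transport equation. On a short time
interval $L_j(e^{i\lambda\theta_j}a_j)=O(1)$. By (a),
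$\Lambda_jf=i\lambda(\partial_{\nu_j}\theta_j)f+O(1)$ in $L^2$ on that interval.
Hence $h_j^{-1}(d\theta,d\theta)=(\partial_{\nu_j}\theta_j)^2$ is independent of
$j$. This holds for an open set of covectors, so $h_1=h_2$.
\qed\medskip

Thus $\langle\ ,\,\rangle$ and $\Lambda^*$ are the same for both operators, and
\begin{equation}\label{eq:NB}
N_1B_1=\Lambda-\Lambda^*=N_2B_2.
\end{equation}
By the BLR condition $B_1$ maps $H_0^1((t_0,t_1)\times\Gamma)$ onto $\HH_1$. It
has therefore a bounded right inverse $R$. We define the \emph{transfer
operator}
\[
T=B_2R:\HH_1\to\HH_2.
\]
It is bounded, and $N_2T=N_1$ by \eqref{eq:NB} and density. If
$u_j\in\HH_j$ and $N_1u_1=N_2u_2$, then $Tu_1-u_2$ has zero Cauchy data on
$\Sigma$, so $Tu_1=u_2$ near $\Omega_2$. In particular,
\begin{equation}\label{eq:TB}
TB_1f=B_2f\quad\mbox{near }\Omega_2,\qquad f\in C_0^\infty(\Sigma).
\end{equation}

A \emph{matching} is a diffeomorphism $\Phi:O_1\to O_2$ of open sets
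$O_j\subset\Omega_j$, together with $c\in C^\infty(O_1)$, such that
\eqref{eq:equiv} holds and
\begin{equation}\label{eq:match}
u_{2,\pm}^f\circ\Phi=c\,u_{1,\pm}^f\quad\mbox{in }O_1\quad
\mbox{for all }f\in C_0^\infty(\Sigma).
\end{equation}
For $\varphi\in C_0^\infty(O_1)$ put $\tilde\varphi=(c\varphi)\circ\Phi^{-1}$.
Every matching satisfies
\begin{equation}\label{eq:TE}
(Tu)\circ\Phi=cu\ \mbox{ in }O_1\quad(u\in\HH_1),\qquad
TE_1\varphi=E_2\tilde\varphi\ \mbox{ near }\Omega_2.
\end{equation}
Indeed, \eqref{eq:match} gives $(B_2f)\circ\Phi=cB_1f$, and this extends by
density to $f=Ru$. It also gives $(B_2f,\tilde\varphi)=(B_1f,\varphi)$. So
$N_2E_2\tilde\varphi=N_1E_1\varphi$ by \eqref{eq:green}, and the second formula
follows.

\section{The optical functions}

In \S\S3--5 we construct a matching near a point $p$ of a time-like
hypersurface $S$. We use coordinates $(t,z,r)$, $z\in\R^{n-1}$, in which $p=0$
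and $S=\{r=0\}$. Two cases are treated together.

\emph{The boundary case.} Here $S=\Sigma$. We flatten both boundaries so that
$M_j=\{r\geq0\}$ near $0$, with the same coordinates $(t,z)$ on $\Sigma$.
Waves and other functions on $M_j$ are extended by zero.

\emph{The interior case.} Here $p\in M_1^\circ$, and a matching is given in
$\{r<0\}$ near $p$. We suppose that its map extends to a diffeomorphism of a
neighborhood of $p$ onto an open subset of $M_2^\circ$, and that its gauge
extends smoothly with modulus one. We use these extensions to identify the two
neighborhoods and the functions on them. Then $L_1=L_2$ for $r\leq0$, and
\eqref{eq:match}, \eqref{eq:TE} hold for $r<0$ with $\Phi=I$, $c=1$.

\smallskip
For small $\xi\in\R^{n-1}$ let $\alpha_{j,\xi}$ and $\beta_{j,\xi}$ be the
solutions, near $0$, of the eikonal equation $g_j^{-1}(d\phi,d\phi)=0$ with
\begin{equation}\label{eq:opt}
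\alpha_{j,\xi}|_S=t+\xi\cdot z-|z|^2,\qquad
\beta_{j,\xi}|_S=t+\xi\cdot z+|z|^2.
\end{equation}
The differentials of these data are time-like on $S$, so there are two simple
real roots for $\partial_r\phi$. We take the smaller root for $\alpha$ and the
larger for $\beta$. In the interior case the functions with $j=1$ and $j=2$
coincide for $r\leq0$.

Fix a small coordinate box $X$ about $0$. For small $\xi,\eta$ the following
three properties hold.

\smallskip
(P1) In $\overline X$ the covectors $d\alpha_{j,\xi}$, $d\beta_{j,\eta}$ are
independent and lie in the same half of the null cone, and
$\partial_r(\beta_{j,\eta}-\alpha_{j,\xi})>0$.

(P2) Along a $g_j$-causal curve joining two points of $X$, all $\alpha_{j,\xi}$
and $\beta_{j,\eta}$ are nondecreasing functions of $t$.

(P3) At each point near $0$, the positive multiples of the $d\alpha_{j,\xi}$
cover an open piece of the null cone. There are arbitrarily small
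$\xi^0,\dots,\xi^n$ such that $(\alpha_{j,\xi^k})_{k=0}^n$ is a chart near $0$
for both $j$. The same is true of $\beta$.

\smallskip
Property (P1) holds at $0$ and so nearby. For (P2), note that such a curve stays
in the domain of the optical functions when $X$ is small, because its speed is
bounded. The first part of (P3) holds because $d\alpha_{j,\xi}(0)$ restricts to
$dt+\xi\cdot dz$ on $S$. An open piece of the null cone spans the cotangent
space, since $n\geq2$. The same $\xi^k$ serve for both $j$: as $g_1=g_2$ on
$T_0S$, a linear isometry that fixes $T_0S$ and preserves its sides carries
$d\alpha_{1,\xi}(0)$ to $d\alpha_{2,\xi}(0)$.

For real $a,b$ put
\[
W_j=\{x\in X:\ \alpha_{j,\xi}(x)>a,\ \beta_{j,\eta}(x)<b\},\qquad
K_j=W_j\cap\{r\geq0\}.
\]
The sets $W_1,W_2$ agree on $S$, and in the interior case they agree for
$r\leq0$. By (P1), $\beta_{j,0}-\alpha_{j,0}\geq2|z|^2+r/C$ for $r\geq0$. Hence
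the lenses $K_j$ shrink to the origin as $(a,b,\xi,\eta)\to0$. From now on these
parameters are restricted to a fixed ball, so small that
$\overline K_j\subset X$.

\begin{lemma}\label{l:lens}
A barrier in $W_j\cap\{r>0\}$ whose closure misses $W_j\cap S$ is empty.
Consequently, a distribution that solves $L_ju=0$ in $W_j$ and vanishes for
$r<0$ is zero in $W_j$.
\end{lemma}

\noindent{\bf Proof:}
Omit the indices. On a nonempty barrier of this kind, the function
$h=(\alpha-a)(b-\beta)$ attains a positive maximum. By (P1),
\[
g^{-1}(dh,dh)=-2h\,g^{-1}(d\alpha,d\beta)<0
\]
at that point. So the level surface of $h$ is time-like and has the barrier on
one side, which is impossible. The distribution $u$ vanishes near $W_j\cap S$ by
Theorem \ref{th:ucp}, and the first assertion applies to its support.
\qed\medskip

Taking $a<0<b$, we see that \emph{all points of $M_j^\circ$ near $0$ belong to
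$\Omega_j$}. In the interior case one uses that a barrier which misses $\{r<0\}$
also misses $S$.

\section{The main formula}

Let $Z\subset M_1\times M_2$ be the support of the kernel of $TE_1$. That is,
$(x,y)\notin Z$ if $TE_1\varphi=0$ in a fixed neighborhood of $y$ for all
$\varphi\in L^2$ supported in a fixed neighborhood of $x$. The set $Z$ is closed.
Put $Z_y=\{x:(x,y)\in Z\}$.

\begin{lemma}\label{l:supp}
We have $Z_0\subset J_1(0)$. If $(x,y)\in Z$ is close to $(0,0)$, then
\begin{equation}\label{eq:sign}
\big(\alpha_{1,\xi}(x)-\alpha_{2,\xi}(y)\big)
\big(\beta_{1,\eta}(x)-\beta_{2,\eta}(y)\big)\geq0
\quad\mbox{for all }\xi,\eta.
\end{equation}
\end{lemma}

\noindent{\bf Proof:}
First, for $u\in\HH_1$,
\begin{equation}\label{eq:A}
u=0\ \mbox{ in }W_1\quad\Longrightarrow\quad Tu=0\ \mbox{ in }W_2.
\end{equation}
In the boundary case $N_2Tu=N_1u=0$ on $W_2\cap S$, and in the interior case
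$Tu=u$ for $r<0$. In both cases Lemma \ref{l:lens} applies to $Tu$.

Next, let $\psi\in C_0^\infty(M_2^\circ)$ be supported near $0$, hence in
$\Omega_2$. As $T$ is bounded, there is $v\in L^2_{loc}(M_1)$ with
$(\varphi,v)=(TE_1\varphi,\psi)$ for all compactly supported $\varphi\in L^2$.
We claim that
\begin{equation}\label{eq:B}
E_2\psi=0\ \mbox{ in }W_2\quad\Longrightarrow\quad v=0\ \mbox{ in }W_1.
\end{equation}
Let $\chi\in C_0^\infty(W_1)$. In the boundary case put $f=\chi|_\Sigma$. By
\eqref{eq:chi}, \eqref{eq:TB} and \eqref{eq:green},
\[
(L_1\chi,v)=-(B_2f,\psi)=\langle f,N_2E_2\psi\rangle=0.
\]
In the interior case $(L_1\chi,v)=0$ because $E_1L_1\chi=0$. If moreover $\chi$
is supported in $\{r<0\}$, then \eqref{eq:TE} gives
$(\chi,v)=(E_2\chi,\psi)=-(\chi,E_2\psi)=0$. So in both cases $v$ is a solution
in $W_1$ that vanishes for $r<0$, and Lemma \ref{l:lens} gives \eqref{eq:B}.

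Suppose that the product in \eqref{eq:sign} is negative. Choose $a$ strictly
between the two values of $\alpha$, and $b$ strictly between the two values of
$\beta$. There are two possibilities.

If $\alpha_{1,\xi}(x)<a$ and $\beta_{1,\eta}(x)>b$, then $y\in W_2$. By (P2),
points near $x$ are not causally related to any point of $W_1$. So
$E_1\varphi=0$ in $W_1$ for all $\varphi$ supported near $x$, and \eqref{eq:A}
shows that $(x,y)\notin Z$.

Otherwise $\alpha_{2,\xi}(y)<a$, $\beta_{2,\eta}(y)>b$ and $x\in W_1$. Now
$E_2\psi=0$ in $W_2$ for all $\psi$ supported near $y$, and \eqref{eq:B} shows
that $(x,y)\notin Z$. This proves \eqref{eq:sign}.

Finally, let $x\notin J_1(0)$. For all $\varphi$ supported near $x$, the wave
$E_1\varphi$ vanishes in a fixed box about $0$. Apply \eqref{eq:A} with this box
in place of $X$, with $\xi=\eta=0$ and with small $a<0<b$. We get $x\notin Z_0$.
\qed

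\begin{lemma}[Locality]\label{l:local}
There is a conformal diffeomorphism $\Phi$ from a neighborhood of $0$ in $M_1$
onto one in $M_2$ such that $Tu=0$ near $\Phi(x)$ whenever $x\in M_1^\circ$ and
the wave $u$ vanishes near $x$. Moreover $\Phi=I$ on $S$, and in the interior
case $\Phi=I$ for $r\leq0$.
\end{lemma}

\noindent{\bf Proof:}
Using (P3), define the diffeomorphism $\Phi$ by
$\alpha_{2,\xi^k}\circ\Phi=\alpha_{1,\xi^k}$, $0\leq k\leq n$. The last
assertion of the lemma is then clear.

Fix $\e>0$ so small that $J_1(0)\cap\{|t|\leq\e\}$ lies in a neighborhood of $0$
where \eqref{eq:sign} and the charts of (P3) are valid. Let $y\in M_2^\circ$ be
close to $0$. Since $Z$ is closed and $Z_0\subset J_1(0)$, the compact set
$Y=Z_y\cap\{|t|\leq\e\}$ lies in the same neighborhood. Let $Y^+$ (respectively
$Y^-$) be the set of $x\in Y$ for which all the differences
\[
\alpha_{1,\xi}(x)-\alpha_{2,\xi}(y),\qquad \beta_{1,\eta}(x)-\beta_{2,\eta}(y)
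\]
are $\geq0$ (respectively $\leq0$). Put $Y'=Y\setminus(Y^+\cup Y^-)$.

If some $\alpha$-difference and some $\beta$-difference are nonzero at $x\in Y$,
then $x\in Y^+\cup Y^-$ by \eqref{eq:sign}. So at a point of $Y'$ all
differences of one kind vanish. By (P3), $Y'$ has at most two points, and they
are close to $0$. Also $Y^+\cap Y^-\subset\{\Phi^{-1}(y)\}$.

For $y$ close to $0$ the set $Y^-$ misses $\{t=\e\}$. Otherwise, letting
$y\to0$, we would find $x\in J_1^+(0)$ with $t(x)=\e$ and all
$\alpha_{1,\xi}(x)\leq0$; but then $x=0$ by (P2) and (P3). Similarly, $Y^+$
misses $\{t=-\e\}$.

Let $u$ be a wave that vanishes near $Y^+\cap Y^-$. The closed sets
\[
\{t\geq\e\}\cup(Y^+\cap\supp u),\qquad
\{t\leq-\e\}\cup(Y^-\cap\supp u)\cup Y'
\]
are disjoint. Take $\chi\in C^\infty(M_1)$ equal to $1$ near the first and to
$0$ near the second. Then $\varphi=L_1(\chi u)=[L_1,\chi]u$ is in $L^2$, and its
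support is compact and misses $Z_y$. We have $G_1^+\varphi=\chi u$ and
$G_1^-\varphi=(\chi-1)u$, so $u=E_1\varphi$. A partition of unity on
$\supp\varphi$ now shows that $Tu=0$ near $y$.

If $Y^+\cap Y^-$ were empty, this would apply to every wave. Then $B_2f(y)=0$ for
all $f$ by \eqref{eq:TB}, contrary to Lemma \ref{l:sep}(i). Hence
$Y^+\cap Y^-=\{\Phi^{-1}(y)\}$. In particular $\Phi^{-1}(y)\in M_1$, so $\Phi$
preserves the sides of $S$ in the boundary case as well, and the locality is
proved.

All the differences vanish on $Y^+\cap Y^-$. Therefore
$\alpha_{2,\xi}\circ\Phi=\alpha_{1,\xi}$ in $M_1$ near $0$ for \emph{every}
$\xi$. By (P3) the quadratic form $(\Phi^*g_2)^{-1}$ vanishes on an open piece
of the null cone of $g_1^{-1}$. For $n\geq2$ this cone is an irreducible
quadric, so the two forms are proportional. The factor is positive because they
have the same signature.
\qed\medskip

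In the original coordinates of $M_1$, let $V=(-\e,\e)\times\omega$ be the
intersection of $M_1^\circ$ with a small neighborhood of $p$. Here
$\omega\subset D_1$ is open and connected.

\begin{theorem}\label{th:formula}
There is $c\in H^1_{loc}(V)$ such that, for all smooth $u\in\HH_1$,
\begin{equation}\label{eq:main}
(Tu)\circ\Phi=c\,u\quad\mbox{in }V.
\end{equation}
\end{theorem}

\noindent{\bf Proof:}
Fix $s\in(-\e,\e)$. For $v_0,v_1\in C_0^\infty(\omega)$ let $u$ be the wave with
these Cauchy data at $t=s$, and let $P(v_0,v_1)$ be the trace of
$(Tu)\circ\Phi$ on $\{s\}\times\omega$. By Lemma \ref{l:local}, $P$ does not
increase supports. Hence it is a differential operator of locally finite order,
with distribution coefficients (Peetre's theorem; see [H1, Theorem 5.2.3]).

By the trace theorem $P$ is bounded from the norm of $H^1\times L^2$ to
$H^{1/2}_{loc}$. So it is compact as a map to $L^2_{loc}$. For
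$v\in C_0^\infty(\omega)$, $\zeta\in\R^n\setminus0$ and $\lambda\to\infty$, the
data
\[
(\lambda^{-1}e^{i\lambda x'\cdot\zeta}v,\,0),\qquad
(0,\,e^{i\lambda x'\cdot\zeta}v)
\]
tend weakly to zero in $H^1\times L^2$. Their images therefore tend to zero in
$L^2_{loc}$. Multiply the images by $e^{-i\lambda x'\cdot\zeta}$ and look at the
highest power of $\lambda$. This shows that $P$ contains no derivatives of $v_0$
and no terms in $v_1$. Thus $P(v_0,v_1)=c_sv_0$.

Cutting off the Cauchy data and using Lemma \ref{l:local} again, we get
$(Tu)\circ\Phi=c_su$ on $\{s\}\times\omega$ for every smooth wave. Since $s$ is
arbitrary, $u'\cdot(Tu)\circ\Phi=u\cdot(Tu')\circ\Phi$ in $V$ for any two smooth
waves. Near a given point choose $u'\neq0$, and put $c=((Tu')\circ\Phi)/u'$.
\qed

\section{The conclusion of the local step}

\begin{theorem}[Local step]\label{th:local}
If $V$ is small, then $(\Phi,c)$ is a matching on $V$. In the boundary case it
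is smooth up to $\Sigma$, where $\Phi=I$ and $c=1$.
\end{theorem}

\noindent{\bf Proof:}
Write $\Phi^*g_2=\rho^{4/(n-1)}g_1$ with $\rho>0$, and put $A=A^{(1)}$,
$A'=\Phi^*A^{(2)}$. For a potential $C$ let $-\Box_C$ be the operator
\eqref{eq:L} with this potential and the metric $g_1$. Thus $L_1=-\Box_A$. The
rule for a conformal change of metric is
\begin{equation}\label{eq:conf}
(L_2v)\circ\Phi=-\rho^{-\frac{n+3}{n-1}}
\Big(\Box_{A'}-\frac{\Box_0\rho}{\rho}\Big)(\rho\cdot v\circ\Phi).
\end{equation}
Take $v=Tu$ with a smooth wave $u$, and put $\mu=\rho c$. By \eqref{eq:main} and
the Leibniz rule,
\[
2g_1^{-1}(\nabla^{A'-A}\mu,\nabla^Au)
+\Big(\Box_{A'-A}\mu-\frac{\Box_0\rho}{\rho}\mu\Big)u=0
\quad\mbox{in }\mathcal D'(V).
\]
The values of $u$ and $du$ at a point are arbitrary. So near each point there
are $n+2$ smooth waves for which the vectors $(u,\nabla^Au)$ form a basis. It
follows that
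\begin{equation}\label{eq:mu}
d\mu=i(A'-A)\mu,\qquad \mu\,\Box_0\rho=0.
\end{equation}
By the first equation $\mu$ is smooth, up to $\Sigma$ in the boundary case, and
$|\mu|$ is constant. This constant is not zero, by Lemma \ref{l:sep}(i) and
\eqref{eq:TB}. Hence $\Box_0\rho=0$, and \eqref{eq:conf} becomes
\begin{equation}\label{eq:inter}
(L_2v)\circ\Phi=\rho^{-\frac4{n-1}}c\,L_1(c^{-1}v\circ\Phi)
\quad\mbox{for all }v.
\end{equation}

In the interior case $\rho=c=1$ for $r<0$. In the boundary case we show that
$\rho=c=1$ and $\partial_\nu\rho=0$ on $\Sigma$. Lemma \ref{l:bdry} gives
$\rho=1$, so $\Phi$ preserves the unit normal. Then \eqref{eq:main} gives
$N_1u=N_2Tu=cN_1u$. The traces $N_1u$ of the smooth waves cannot all vanish on an
open subset of $\Sigma$, since by Lemma \ref{l:lens} these waves would all
vanish in a fixed lens. Hence $c=1$ on $\Sigma$. Now let
$f\in C_0^\infty(\Sigma)$ be supported very close to $p$. For a short time
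$u_{1,+}^f$ is supported in the domain of $\Phi$. By \eqref{eq:inter} and
uniqueness, $u_{2,+}^f=(cu_{1,+}^f)\circ\Phi^{-1}$ near $\supp f$. Since
$c=\mu/\rho$, \eqref{eq:mu} gives
$\Lambda_2f=\Lambda_1f-(\partial_\nu\rho)f$ there. So $\partial_\nu\rho=0$.

In both cases Theorem \ref{th:ucp}, applied to $\Box_0(\rho-1)=0$, gives
$\rho=1$ near $p$. Therefore $c=\mu$, and \eqref{eq:equiv} holds.

It remains to check \eqref{eq:match}. The function
$c^{-1}u_{2,\pm}^f\circ\Phi-u_{1,\pm}^f$ is annihilated by $L_1$. In the interior
case it vanishes for $r<0$. In the boundary case it has zero Cauchy data on
$\Sigma$, because $\Lambda_1=\Lambda_2$ and $\Lambda_1^*=\Lambda_2^*$. By Lemma
\ref{l:lens} it vanishes in a neighborhood of $p$ that does not depend on $f$.
\qed

\section{The global step}

By \eqref{eq:match} and Lemma \ref{l:sep} for $L_2$, two matchings agree
wherever both are defined. By the same lemma for $L_1$, distinct points are
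never matched with the same point. So the union of all matchings is a matching.
We denote it by $\Phi:O_1\to O_2$, $c$.

\begin{lemma}\label{l:ext}
Let $\{r=0\}$ be a time-like hypersurface through $p\in M_1$, and let $O_1$
contain the side $\{r<0\}$ near $p$. Then $\Phi$ and $c$ extend smoothly from
this side to a neighborhood of $p$ in $\R^{n+1}$, with $\Phi$ a diffeomorphism
and $|c|=1$. Moreover, $\Phi(p)\in\partial M_2$ if and only if
$p\in\partial M_1$. The same holds for $\Phi^{-1}$, with the indices exchanged.
\end{lemma}

\noindent{\bf Proof:}
Take a short future-directed time-like geodesic $\gamma(s)=\exp_o(sv_0)$ that
lies in $\{r<0\}$ for $0\leq s<1$ and reaches $p$ transversally at $s=1$. Its
points near $p$ can be joined to one fixed point by future-directed time-like
curves in $\{r<0\}$. Hence the time coordinate along the time-like geodesic
$\Phi\circ\gamma$ is monotone and bounded. So $\Phi\circ\gamma$ has an endpoint
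$q\in M_2$, and it extends past $q$ as a geodesic in $\R^{n+1}$
([O, Lemma 5.8]). If $v$ is near $v_0$ and $r(\exp_ov)<0$, then by
transversality the whole geodesic from $o$ to $\exp_ov$ lies in $\{r<0\}$, and
\[
\Phi(\exp_ov)=\exp_{\Phi(o)}(d\Phi_ov).
\]
The right side gives a smooth extension of $\Phi$. Its differential at $p$ is an
isometry, by continuity. We extend $c$ by integrating
$dc=i(\Phi^*A^{(2)}-A^{(1)})c$ along the same geodesics.

By \eqref{eq:TE} and continuity, $|E_1\varphi(p)|=|E_2\tilde\varphi(q)|$ for all
test functions $\varphi$ supported in $\{r<0\}$ near $p$. By the boundary
condition and (c), the left side vanishes for all such $\varphi$ exactly when
$p\in\partial M_1$. Likewise the right side does so exactly when
$q\in\partial M_2$. The whole argument is symmetric in the two indices.
\qed

\begin{theorem}\label{th:env}
Under the hypotheses of Theorem \ref{th:main} without 3), there is a matching of
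$\Omega_1$ onto $\Omega_2$. It is smooth up to $\Sigma$, where $\Phi=I$ and
$c=1$.
\end{theorem}

\noindent{\bf Proof:}
The closure of $F_j=M_j^\circ\setminus O_j$ misses $\Sigma$, by the boundary case
of Theorem \ref{th:local}. Suppose that $F_j$ lies, near $p\in F_j$, on one side
of a time-like hypersurface through $p$. By Lemma \ref{l:ext} we are in the
interior case of \S3. Then Theorem \ref{th:local} gives $p\in O_j$, a
contradiction. Hence $F_j$ is a barrier, and $O_j=\Omega_j$.
\qed\medskip

\noindent{\bf Proof of Theorem \ref{th:main}:}
By 3), $\Omega_1=M_1^\circ$. Apply Lemma \ref{l:ext} at the points of
$\partial M_1$. We find that $c$ extends smoothly to $M_1$, and that $\Phi$
extends to a local diffeomorphism $M_1\to M_2$ of manifolds with boundary. It is
injective, being injective on $M_1^\circ$. It satisfies \eqref{eq:equiv}, and it
preserves the time orientation since $\Phi=I$ on $\Sigma$. It remains to prove
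that $\Phi$ is onto and proper.

Let $\pi_s:\overline D_1\to\overline D_2$ be the spatial part of
$\Phi(s,\cdot)$. The image of $\{t=s\}$ is space-like, so it is transversal to
$\partial_t$. Hence $\pi_s$ is a local diffeomorphism of compact connected
manifolds with boundary, and therefore a covering. A point of $\Gamma$ has only
one preimage, because $\Phi$ is injective and $\Phi=I$ on $\Sigma$. So $\pi_s$ is
a diffeomorphism, and
\[
\Phi(s,x')=\big(h(s,\pi_sx'),\,\pi_sx'\big)
\]
with a smooth function $h$ on $\R\times\overline D_2$. The derivative
$\partial_sh$ never vanishes and equals $1$ on $\Sigma$. Thus $\partial_sh>0$.

Let $I^\pm(U)$ be the chronological future and past of an open set
$U\subset\Sigma$. The set $M_1^\circ\setminus I^\pm(U)$ contains the past
(respectively future) cone of each of its points. So it is a barrier, and its
closure misses $U$. Hence $\Omega(U)\subset I^+(U)\cap I^-(U)$. By
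\eqref{eq:dom}, each point $(s,x')\in M_1^\circ$ therefore lies on a time-like
curve with both ends in $\Sigma\cap\{|t-s|<2\delta\}$. The image of this curve is
time-like and has the same ends, so $|h(s,\cdot)-s|\leq2\delta$.

Consequently $h(\cdot,y')$ is an increasing diffeomorphism of $\R$ for each
$y'\in\overline D_2$. Thus $\Phi$ is onto, and it maps $\{s_1\leq t\leq s_2\}$
onto the region between the space-like graphs $t=h(s_1,y')$ and $t=h(s_2,y')$.
\qed

\section{Remarks on the conditions}

\noindent{\bf Remark 7.1.}
\emph{Condition 3) holds if $g^{00},\dots,g^{0n}$ are bounded on $M$ and
$[g^{kl}]_{k,l=1}^n\leq-c_1I$ with $c_1>0$.} (The last bound is assumed in
[E3].) Indeed, all nonzero covectors $(\xi_0,\xi')$ with $|\xi_0|/|\xi'|$
small enough are then space-like. Take $\sigma\in C^\infty(\overline D)$ without
critical points, positive in $D$ and zero on $\partial D\setminus\Gamma$. It is
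obtained from [FI, Lemma 1.1] by enlarging $D$ across $\Gamma$ and placing the
critical points in the added part. Put
\[
\phi=\sigma(x')-\e(t-s)^2,\qquad \delta=(\max\sigma/\e)^{1/2}.
\]
Where $\phi>0$ we have $|t-s|<\delta$ and
$|\partial_t\phi|\leq2(\e\max\sigma)^{1/2}$. So for a small $\e$, independent of
$s$, the level surfaces of $\phi$ are time-like there. Let $F$ be a barrier whose
closure misses $(s-\delta,s+\delta)\times\Gamma$. If $F$ met $\{t=s\}$, then
$\phi$ would have a positive maximum on $\overline F$, attained in $M^\circ$.
This is impossible, and \eqref{eq:dom} follows.

\medskip\noindent{\bf Remark 7.2.}
\emph{Condition 3) cannot be omitted.} As in [OS], the reason is a region that
no signal reaches. Let $D$ be the unit ball and $\Gamma=\partial D$. Take
$h_1=0$ and $0\leq h_2\in C_0^\infty(D)$ with $h_2\not\equiv0$,
$|dh_2|\leq\frac12$. Put $A^{(j)}=0$ and
\[
g_j=ds^2-|dx'|^2,\qquad s=\log(1+e^t)+h_j(x').
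\]
In the coordinates $(t,x')$ the coefficients are analytic in $t$, with
$g_j^{00}\geq\frac34$ and $[g_j^{kl}]_{k,l=1}^n=-I$. In the coordinates $(s,x')$
the manifold $M_j$ is the part $\{s>h_j(x')\}$ of a flat cylinder. The BLR
condition for $L_1$ holds from every initial time, on the interval where $s$
increases by $3$. Solutions generated from the boundary are supported in
$\{s>1-|x'|\}$, which lies in both manifolds. So $\Lambda_1=\Lambda_2$. But an
isometry that fixes the boundary is the identity in the coordinates $(s,x')$,
and it cannot map $M_1$ onto $M_2$.

\medskip\noindent{\bf Remark 7.3.}
\emph{Theorem \ref{th:ucp} for distributions.} The proofs in [T], [H2] (see also
[LL, \S2]) provide a quadratic polynomial $\phi$, zero at $p$ and negative on
$\supp u\setminus\{p\}$ near $p$, and constants $\e,d,C>0$ such that
\begin{equation}\label{eq:carl}
\|Qw\|_{L^2}\leq C\|QLw\|_{L^2}+Ce^{-d\tau}\|w\|_{H^2},\qquad
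Q=e^{-\e D_t^2/2\tau}e^{\tau\phi},
\end{equation}
for large $\tau$ and all smooth $w$ supported near $p$.

Let $w=\chi u$, where $\chi$ has small support and equals $1$ near $p$. Then
$\phi<0$ on $\supp Lw$. Since $L$ is elliptic where $\xi_0=0$, the Fourier
transform of $w$ decays rapidly in a conic neighborhood of $\{\xi_0=0\}$. So
there is $m\geq1$ such that $w$ and its derivatives of order $\leq2$ lie in
$X_m=L^2(\R^n_{x'};H^{-m}(\R_t))$. The Gaussian factor of $Q$ maps each $X_m$ to
$L^2$ with a norm polynomial in $\tau$. Hence $\|QLw\|_{L^2}$ decays
exponentially.

Let $w_h$ be the convolution of $w$ in $t$ with $h^{-1}\vartheta(t/h)$, where
$\vartheta\in C_0^\infty(\R)$ and $\hat\vartheta-1$ vanishes to order $\ell$ at
$0$. Then $w_h$ is smooth and $\|w_h\|_{H^2}=O(h^{-m})$, while $w-w_h$ and
$L(w-w_h)$ are $O(h^\ell)$ in $X_{m+\ell}$. Their images under $Q$ are therefore
$O(h^\ell e^\tau)$ in $L^2$. Apply \eqref{eq:carl} to $w_h$, with
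$h=e^{-d\tau/2m}$ and $\ell\geq4m/d$. We get $\|Qw\|_{L^2}=O(e^{-\kappa\tau})$
for some $\kappa>0$.

The proof now ends as in [H2]. If $\hat f\in C_0^\infty$, then
$w(e^{\tau\phi}f)=O(e^{-\kappa\tau})$. This is the Laplace transform of the
compactly supported distribution $\phi_*(fw)$ on $\R$, which is therefore
supported in $(-\infty,-\kappa]$. Such $f$ are dense in $C^\infty$, so $w=0$
where $\phi>-\kappa$.

\end{document}
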